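\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*),leftmargin=*}
\newcommand{\HH}{\mathcal H}
\newcommand{\HG}{\mathcal H_\Gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hs}{H_0^{\mathrm{shift}}}
\newcommand{\Hd}{H_0^{\mathrm{diff}}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
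\DeclareMathOperator{\Rea}{Re}

\title{Exact and Minimax Optimal Tests of Treatment Effect\\Homogeneity with Functional Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A homogeneous treatment effect adds one unknown function to every individual's outcome curve. Its full observable content is that the treatment and control laws differ by a shift. We construct a test of this restriction on an arbitrary separable Hilbert space by permuting blocks of observations and comparing the blocks after alignment. The size is exactly $\alpha$ in every sample, with no moment, continuity or nondegeneracy condition. The test is consistent against every alternative that is not a shift. It attains the minimax separation rate, with the optimal dependence on both error probabilities and a constant free of the dimension and the outcome laws. Its local power equals that of a full-sample minimum-distance test with known critical value, and exceeds $\alpha$ in every direction in which any valid test has nontrivial power. We also revisit the multiplier test of Feng, Li and Song for the weaker hypothesis of equal difference laws. Its limiting rejection probability under homogeneity can exceed $0.12$ at nominal level $0.05$. We give a test of that hypothesis that is valid in every sample and has the same local power.
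\end{abstract}

\section{Introduction}

When the outcome of a randomized experiment is a curve, a basic question is whether treatment changes all individuals' curves in the same way. The common effect is unknown and may vary over time, so it is an infinite-dimensional nuisance parameter. A test should keep its level whatever this function and the outcome law may be, and should give up as little power as possible for not knowing them.

\citet{FLS}, henceforth FLS, remove the common effect by comparing the laws of within-arm differences. Their main result, Theorem~3.6, shows that a multiplier bootstrap test has pointwise asymptotic level $\alpha$ when a certain covariance operator is nonzero. It also shows consistency when the difference laws are unequal, and gives the local power. Three issues remain. First, the level is only asymptotic, and their simulations show overrejection near degeneracy. Second, difference laws discard the phase of the characteristic functional, so some observable heterogeneity is never detected. Third, no guarantee on power is uniform over outcome laws.

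The shift hypothesis has been studied mainly for scalar outcomes. \citet{Ding2016} maximize a randomization $p$-value over a confidence set for the effect, and \citet{Guo2025} use a similar maximization. Such tests are valid in finite samples but generally conservative. \citet{Chung2021} obtain asymptotic validity from a martingale transformation under smoothness conditions. \citet{Lu2026} use expectiles and a multiplier bootstrap, assuming second moments and continuity. \citet{Henze2005} compare multivariate empirical characteristic functions after estimating the shift, and \citet{Ramirez2023} removes the shift by taking squared moduli. These last procedures are also justified asymptotically.

Our construction builds on two further lines of work. \citet{Moses1963} obtained exact tests of dispersion with unknown locations by dividing each sample into random subgroups and ranking a shift-invariant summary of each subgroup. We take the use of blocks from him. For plain equality of laws, permutation tests based on the maximum mean discrepancy \citep{Gretton2012,Wynne2022} are minimax optimal \citep{Kim2023}, and \citet{Domingo2025} show that permuting a bounded number of bins preserves the optimal rate. Those results involve no nuisance shift. The invariant test of \citet{Giacofci2026} concerns a different problem, in which each observation may be transformed separately.

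The contributions of this paper are as follows. First, we give one test of the shift hypothesis that is exact, uniformly powerful, and free of any first-order loss from blocking (Theorem~\ref{thm:main}). Second, we show that its set of detectable alternatives, its separation rate and its set of detectable local directions cannot be improved (Theorem~\ref{thm:lower}). We are not aware of an earlier test with these properties, even for scalar outcomes. Third, we show that the nondegeneracy condition of FLS cannot be dropped for their test, and we construct a test of their hypothesis that needs no such condition, is valid in finite samples and has their local power (Section~\ref{sec:diff}). The main technical tool is a dimension-free linearization of the distance between characteristic functionals modulo shifts, which holds for every probability law.

Section~\ref{sec:setup} states the hypotheses and the discrepancy. Section~\ref{sec:test} presents the tests and their properties. Section~\ref{sec:impl} treats implementation, and Section~\ref{sec:disc} concludes. All proofs are in the appendix.

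\section{Hypotheses and a shift-invariant discrepancy}
\label{sec:setup}

\subsection{Functional outcomes and the homogeneity hypothesis}

Let the potential outcomes $Y^0,Y^1$ take values in a real separable Hilbert space $\HH\ne\{0\}$, for example $L^2[0,1]$, and let $F_d$ be the law of $Y^d$. Random assignment yields independent samples $X_{d1},\ldots,X_{dn_d}$ from $F_d$, $d=0,1$. Write $n=n_0+n_1$ and $n_*=\min(n_0,n_1)$. Homogeneity means that $Y^1-Y^0=\tau$ almost surely for some deterministic $\tau\in\HH$. It implies
\[
\Hs\colon\quad F_1=\Law(Y^0+\tau)\ \text{ for some }\tau\in\HH .
\]
Conversely, every pair of laws in $\Hs$ arises from the homogeneous model $(Y^0,Y^0+\tau)$. Thus a test has level $\alpha$ under homogeneity if and only if it has level $\alpha$ on $\Hs$.

FLS test the weaker hypothesis $\Hd$ that the difference of two independent draws has the same law in both arms. Their design (N6) satisfies $\Hd$ but not $\Hs$.

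\subsection{Characteristic functionals modulo shifts}

We use the integrating measure of FLS. The following assumption is maintained throughout.

\begin{assumption}
The measure $\mu=N_\HH(0,\Gamma)$ is fixed, and $\Gamma$ is injective and trace class.
\end{assumption}

Let $\|x\|_\Gamma^2=\ip{\Gamma x}{x}_\HH$, and let $\HG$ be the completion of $\HH$ in this norm. Put $\ell_x(z)=\ip zx_\HH$. The map $x\mapsto\ell_x$ extends to a linear isometry from $\HG$ into $L^2(\mu)$, and $\ell_x$ has law $N(0,\|x\|_\Gamma^2)$ under $\mu$. Let $\LL$ be the complex-valued $L^2(\mu)$, regarded as a real Hilbert space with $\ip f{f'}=\Rea\int f\overline{f'}\,\dd\mu$ and norm $\|\cdot\|$. Define
\[
\kappa(x)=e^{\ii\ell_x},\qquad \phi_d=\int\kappa\,\dd F_d,\qquad U_\tau f=e^{\ii\ell_\tau}f .
\]
Then $\phi_d$ is the characteristic functional of $F_d$, and $U_\tau$ is an isometry that represents a shift by $\tau$. Moreover $\ip{\kappa(x)}{\kappa(y)}=k(x-y)$, where $k(x)=\exp(-\|x\|_\Gamma^2/2)$. In particular $0<\|\phi_d\|\le1$. Set
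\[
D(f,f')=\inf_{\tau\in\HH}\|f-U_\tau f'\|,\qquad \rho=\rho(F_1,F_0)=D(\phi_1,\phi_0).
\]
The function $D$ is a pseudometric, and by continuity the infimum may be taken over $\HG$. The discrepancy of FLS is $T=\|\Delta_\phi\|^2$, where $\Delta_\phi=|\phi_1|^2-|\phi_0|^2$. It vanishes exactly under $\Hd$.

\begin{proposition}
\label{prop:ident}
For any Borel laws on $\HH$, $\rho=0$ if and only if $\Hs$ holds. Moreover, $\sqrt T\le2\rho$.
\end{proposition}

\section{Test statistic and its properties}
\label{sec:test}

\subsection{Block permutation test}

Put each arm in uniformly random order. For a block size $s\le n_*$, form $N_d=\lfloor n_d/s\rfloor$ consecutive blocks in arm $d$ and set aside the remaining observations. Write $N=N_0+N_1$ and $N_*=\min(N_0,N_1)$. Let $A_j$ be the average of $\kappa$ over block $j$. Give treated blocks the weight $w_j=1/N_1$ and control blocks the weight $w_j=-1/N_0$. For any rearrangement $v$ of $w$, define
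\begin{equation}
\label{eq:S}
S(v)=-\frac12\sum_{j,l=1}^Nv_jv_l\Lambda_{jl},\qquad \Lambda_{jl}=D(A_j,A_l)^2 .
\end{equation}
Each $\Lambda_{jl}$ is unchanged when either block is shifted. With $\sigma$ a uniform permutation of the blocks and $\Upsilon$ an independent uniform variable on $(0,1)$, the $p$-value is
\[
p_s=\Prob_\sigma\{S(w_\sigma)>S(w)\}+\Upsilon\,\Prob_\sigma\{S(w_\sigma)=S(w)\}.
\]

The block size involves a trade-off. Full local power needs many blocks. For very diffuse laws, however, our bound on the alignment error is adequate only for blocks of size proportional to $n_*$. We let the data choose between two sizes. For $\alpha\in(0,1)$, put
\[
L=\lceil8\log(8/\alpha)\rceil,\qquad \nu=\max(1,\lfloor n_*/L\rfloor),\qquad J=\lfloor\nu^{1/8}\rfloor,\qquad b=\lfloor\nu/J\rfloor .
\]
Let $\widehat R$ be the average of $\|A_j\|^2$ over all blocks of size $b$. The proposed test rejects when $\widehat p\le\alpha$, where
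\[
\widehat p=\begin{cases}p_b,&\widehat R\ge J^{-1/4},\\ p_{Jb},&\widehat R<J^{-1/4}.\end{cases}
\]
The choice ignores the treatment labels of the blocks, so it does not affect the size.

\subsection{Exact size, uniform power and local power}

Statements about local power use the following setting.

\begin{assumption}
\label{ass:local}
As $n\to\infty$, $n_d/n\to\pi_d\in(0,1)$. The control law is a fixed law $F$ that is not a point mass. The treatment law is an arbitrary shift of a law $Q_n$ satisfying
\[
\int\left\{\sqrt n\,(\dd Q_n^{1/2}-\dd F^{1/2})-\tfrac12g\,\dd F^{1/2}\right\}^2\to0
\]
for a score $g\in L^2(F)$ with mean zero.
\end{assumption}

A point mass is excluded only because all its scores vanish. Let $\phi=\int\kappa\,\dd F$ and $\delta=\int g\kappa\,\dd F$. Let $\Pi$ be the orthogonal projection of $\LL$ onto the orthogonal complement of $\{\ii\ell_h\phi:h\in\HG\}$, the space of first-order changes in $\phi$ produced by shifts. Let $G$ be centered Gaussian with covariance $(\pi_0\pi_1)^{-1}\operatorname{Cov}_F\{\kappa(X)\}$, and let $c_{1-\alpha}$ be the $(1-\alpha)$ quantile of $\|\Pi G\|^2$.

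\begin{theorem}[Exactness and power]
\label{thm:main}
Let $\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item For all $n_0,n_1\ge1$ and all laws in $\Hs$, $\Prob(\widehat p\le\alpha)=\alpha$. The same holds under complete randomization of a fixed finite population in which $Y_i^1-Y_i^0$ does not depend on $i$.
\item There is an absolute constant $K$ such that, for all $n_0,n_1\ge1$ and all laws,
\[
\rho\ge K\sqrt{\frac{\log\{e/(\alpha\beta)\}}{n_*}}\qquad\Longrightarrow\qquad\Prob(\widehat p\le\alpha)\ge1-\beta .
\]
In particular, as $n_*\to\infty$ the test is consistent against every pair of laws outside $\Hs$.
\item Under Assumption~\ref{ass:local}, $\Pi G$ is not identically zero, and
\[
\Prob(\widehat p\le\alpha)\longrightarrow\Prob\{\|\Pi(G+\delta)\|^2>c_{1-\alpha}\}.
\]
This limit exceeds $\alpha$ whenever $\Pi\delta\ne0$. It is also the limiting power of the infeasible test that rejects when $nD(\widehat\phi_1,\widehat\phi_0)^2>c_{1-\alpha}$, where $\widehat\phi_d$ is the average of $\kappa$ over arm $d$.
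\end{enumerate}
\end{theorem}

The constant in (b) does not depend on $\HH$, $\Gamma$, the laws or the allocation ratio. Its rate is the one obtained by \citet{Kim2023} for testing equality of laws, so the unknown shift costs at most a constant factor. By Proposition~\ref{prop:ident}, (b) also gives uniform power at the same rate in terms of $\sqrt T$.

\begin{remark}[Other block sizes]
For any fixed $s$, the test based on $p_s$ is exact. If $s\to\infty$ and $s/n_*\to0$, it is consistent against all laws outside $\Hs$ and has the local power in (c). These facts follow from the proof of (a) and Lemmas~\ref{lem:power} and~\ref{lem:local}. The data-dependent choice serves only to obtain (b) and (c) together.
\end{remark}

\subsection{Optimality}

The next result shows that each power statement in Theorem~\ref{thm:main} reaches the limit of what is possible.

\begin{theorem}[Lower bounds]
\label{thm:lower}
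Consider any tests that have level $\alpha$ under homogeneity.
\begin{enumerate}
\item If $\rho=0$, their power is at most $\alpha$.
\item If $\alpha,\beta\le1/4$, then for all $n_0,n_1$ their power is less than $1-\beta$ at some pair of laws with
\[
2\rho\ge\sqrt T\ge\frac1{40}\min\left(1,\sqrt{\frac{\log\{e/(\alpha\beta)\}}{n_*}}\right).
\]
\item Under Assumption~\ref{ass:local} with $\Pi\delta=0$, the upper limit of their power is at most $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}[Directions missed by difference laws]
If $F$ is symmetric about zero and $g$ is odd, then $\phi$ is real and $\delta$ is imaginary. Hence $\sqrt n\,\Delta_\phi\to2\Rea(\overline\phi\delta)=0$, and the local power in Theorem~3.6 of FLS equals $\alpha$. For example, let $X=\xi h$ with $\xi\sim N(0,1)$ and $h\ne0$, and take the skewness score $g=\xi^3-3\xi$. Then $\delta=(\ii\ell_h)^3\phi$, so $\Pi\delta\ne0$ and the proposed test has nontrivial power.
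\end{remark}

\subsection{The difference-law hypothesis}
\label{sec:diff}

We now take $\Hd$ as the null hypothesis, and first recall the test of FLS. Let
\begin{gather*}
\widehat\phi_d^\Delta=\frac{n_d|\widehat\phi_d|^2-1}{n_d-1},\qquad
\psi_d(x)=2\Rea\big[\overline{\phi_d}\{\kappa(x)-\phi_d\}\big],\\
\widehat\psi_{di}=\frac{2n_d}{n_d-1}\Rea\big[\overline{\widehat\phi_d}\{\kappa(X_{di})-\widehat\phi_d\}\big].
\end{gather*}
Put $C_n=\sum_d(n/n_d)\operatorname{Cov}\{\psi_d(Y^d)\}$ and $\widehat C_n=\sum_d(n/n_d^2)\sum_i\widehat\psi_{di}\otimes\widehat\psi_{di}$. Their statistic is $\widehat T_n=\widehat v_1+\widehat v_0-2\ip{\widehat\phi_1^\Delta}{\widehat\phi_0^\Delta}$, where $\widehat v_d$ averages $\ip{\cos\ell_{x_1-x_2}}{\cos\ell_{x_3-x_4}}$ over ordered quadruples of distinct observations in arm $d$. They reject when $n\widehat T_n$ exceeds the conditional $(1-\alpha)$ quantile of
\[
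L_n^*=n\Big\|\frac1{n_1}\sum_iW_{1i}\widehat\psi_{1i}-\frac1{n_0}\sum_iW_{0i}\widehat\psi_{0i}\Big\|^2-\tr\widehat C_n ,
\]
with independent and identically distributed multipliers $W_{di}$ of mean zero and variance one. Their level statement requires $C_n$ to have a nonzero limit. This requirement is necessary.

\begin{proposition}
\label{prop:fail}
Let $n_0=n_1\to\infty$, and let $F_0=F_1$ put mass $1/2$ on each of $0$ and $h\ne0$. The rejection probability of the FLS test has lower limit at least $1-\exp\{-1/(2\chi^2_{1,1-\alpha})\}$.
\end{proposition}

The bound is $0.122$ for $\alpha=0.05$ and $0.072$ for $\alpha=0.01$. For the nearby law with masses $0.52$ and $0.48$, Table~1 of FLS reports rejection frequencies $0.110$ and $0.122$ at level $0.05$.

Validity on all of $\Hd$ can be restored by a vanishing margin, in the spirit of \citet{Romano2000}. Let $t_\gamma(C)$ be the $\gamma$ quantile of the norm of an $N(0,C)$ element, with $t_\gamma(C)=\infty$ for $\gamma\ge1$. With $\varepsilon_n=K_0n^{-1/8}$, reject when
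\begin{equation}
\label{eq:difftest}
\sqrt n\,\|\widehat\phi_1^\Delta-\widehat\phi_0^\Delta\|>t_{1-\alpha+\varepsilon_n}(\widehat C_n)+\varepsilon_n .
\end{equation}

\begin{theorem}[Finite-sample validity for difference laws]
\label{thm:diff}
For each $\pi_*>0$ there is a constant $K_0$, depending only on $\pi_*$, such that the following hold whenever $n_*\ge\max(2,\pi_*n)$.
\begin{enumerate}
\item For every $n$ and all laws in $\Hd$, the test \eqref{eq:difftest} rejects with probability at most $\alpha$.
\item It is consistent against fixed laws with $T>0$.
\item Along any sequence of laws with $\sqrt n\,\Delta_\phi\to\delta_\phi$ in $\LL$ and $C_n\to C\ne0$ in trace norm, its power tends to $\Prob\{\|G_C+\delta_\phi\|>t_{1-\alpha}(C)\}$, where $G_C\sim N(0,C)$. If instead $C=0$ and $\delta_\phi\ne0$, its power tends to one.
\end{enumerate}
\end{theorem}

The limit in (c) is exactly the local power in Theorem~3.6 of FLS. Thus both of their power conclusions are retained, while the level holds in every sample and under degeneracy.

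\subsection{Multiple treatments with a shared control}

Suppose that there are $m$ treatment arms, each with its own common effect under the null hypothesis. Compute $\widehat p$ at level $\alpha/m$ for each treatment against the control, and reject if any comparison rejects. Theorem~\ref{thm:main} and the union bound give the following result.

\begin{corollary}
The joint test has level $\alpha$ in every sample. Its power is at least $1-\beta$ if $\rho(F_d,F_0)^2\ge K^2\log\{em/(\alpha\beta)\}/\min(n_0,n_d)$ for some $d$.
\end{corollary}

\section{Implementation}
\label{sec:impl}

For blocks $(x_i)$ and $(y_i)$, the dissimilarity in \eqref{eq:S} is
\[
\Lambda_{jl}=\|A_j\|^2+\|A_l\|^2-2\sup_\tau\frac1{s^2}\sum_{i,i'}k(x_i-y_{i'}-\tau).
\]
It is computed once and reused in all permutations. The supremum is the height of the mode of a kernel density estimate, and finding it is a nonconvex problem.

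Two variants avoid this problem. Each takes $\Lambda_{jl}=\|V_j-V_l\|^2$ for a shift-invariant block summary $V_j$, so that $S(v)=\|\sum_jv_jV_j\|^2$. The \emph{centered} test uses $V_j=U_{-\widehat c_j}A_j$, where $\widehat c_j$ minimizes the smooth convex function $c\mapsto\sum_i(1+\|x_i-c\|_\HH^2)^{1/2}$ over block $j$. The \emph{modulus} test uses $V_j=|A_j|^2$.

\begin{proposition}
\label{prop:variants}
Both variants are exact in the sense of Theorem~\ref{thm:main}(a), for every block size. Suppose that $s\to\infty$ and $s/n_*\to0$.
\begin{enumerate}
\item The centered test is consistent against all laws outside $\Hs$. Under Assumption~\ref{ass:local}, its limiting power exceeds $\alpha$ whenever $\Pi\delta\ne0$.
\item The modulus test is consistent when $T>0$. Under Assumption~\ref{ass:local} with $\lim C_n\ne0$, it has the same limiting power as the FLS test.
\end{enumerate}
\end{proposition}

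As in FLS, the Gaussian integral may be replaced by an average over random directions drawn independently of the data. For fixed numbers of basis scores, directions, permutations and centering iterations, both variants then take time linear in $n$. Exactness survives these approximations, provided that the centering algorithm is shift equivariant and the observed statistic is ranked among the sampled permutations with random tie-breaking. The power statements concern the unapproximated statistics.

\section{Discussion}
\label{sec:disc}

Homogeneity of a functional treatment effect can be tested exactly, without assumptions on the outcome law, at the minimax rate, and with power in every detectable direction. Heterogeneity that leaves the marginal laws related by a shift is invisible to all valid tests, so nonrejection does not establish homogeneity.

The results are theoretical, and we report no numerical experiments. We have not optimized the constants, and the margin in \eqref{eq:difftest} is likely to be too large for use in moderate samples. The uniform bound in Theorem~\ref{thm:main}(b) is proved for exact alignment of the blocks. We do not know whether it can be achieved in time polynomial in both the sample size and the dimension.

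\appendix
\section{Proofs}

The letter $K$ denotes constants that may change from line to line. They are absolute unless stated otherwise. We use the following inequality of \citet[Theorem~3.5]{Pinelis1994}. For independent centered Hilbert-space variables with $\|\xi_i\|\le a_i$,
\begin{equation}
\label{eq:pinelis}
\Prob\Big(\Big\|\sum_i\xi_i\Big\|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sum_ia_i^2}\Big).
\end{equation}

\subsection{Geometry of shifts}

The map $\lambda\mapsto\int\kappa\,\dd\lambda$ is injective on finite signed measures on $\HG$. Indeed, if the integral vanishes, then $\int k(x-y)\,\lambda(\dd y)=0$ for all $x$. The measure $k(y)\lambda(\dd y)$ then has an everywhere finite Laplace transform equal to zero, so it is zero. We also regard laws on $\HH$ as laws on $\HG$. This is legitimate because a continuous injection between Polish spaces maps Borel sets to Borel sets.

\begin{lemma}
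\label{lem:geom}
Let $\phi$ be a characteristic functional, $r=\|\phi\|^2$ and $a=r^{3/2}/6$. For all $\tau\in\HG$,
\[
\|U_\tau\phi-\phi\|\ge a\min(1,\|\tau\|_\Gamma),\qquad\|\ell_\tau\phi\|\ge a\|\tau\|_\Gamma .
\]
In particular, $\{\ii\ell_\tau\phi:\tau\in\HG\}$ is closed.
\end{lemma}

\begin{proof}
Let $t=\|\tau\|_\Gamma>0$ and $0<u\le1$. If $|e^{\ii\ell_\tau}-1|\le u$, then $\ell_\tau$ is within $\pi u/2$ of $2\pi\mathbb Z$. The sum of a unimodal density over a lattice of spacing $2\pi$ is at most its maximum plus $1/(2\pi)$. Hence
\[
\mu\{|e^{\ii\ell_\tau}-1|\le u\}\le\pi u\Big(\frac1{t\sqrt{2\pi}}+\frac1{2\pi}\Big)\le\frac{2u}{\min(1,t)} .
\]
Take $u=r\min(1,t)/4$. The set then has measure at most $r/2$. Since $|\phi|\le1$, the integral of $|\phi|^2$ over its complement is at least $r/2$. Thus $\|U_\tau\phi-\phi\|^2\ge u^2r/2=r^3\min(1,t)^2/32$. The second inequality follows by replacing $\tau$ with $\epsilon\tau$ and letting $\epsilon\downarrow0$.
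\end{proof}

\begin{lemma}[Linearization]
\label{lem:lin}
Let $\phi$ and $r$ be as above, let $\Pi$ be the projection associated with $\phi$, and put $\omega(t)=t^2\min(1,r^{-3}t^{1/2})$. If $u,u'\in\LL$ satisfy $|u|,|u'|\le2$ pointwise, then
\[
\big|D(\phi+u,\phi+u')^2-\|\Pi(u-u')\|^2\big|\le576\,\omega(\|u\|+\|u'\|).
\]
\end{lemma}

\begin{proof}
Put $\eta=\|u\|+\|u'\|$. Both $D=D(\phi+u,\phi+u')$ and $\|\Pi(u-u')\|$ lie in $[0,\eta]$. It therefore suffices to show that they differ by at most $8\eta^{3/2}/a^2$. This is immediate if $\eta\ge a/2$, so suppose that $\eta<a/2$.

We have $\|(U_\tau-1-\ii\ell_\tau)\phi\|\le\|\ell_\tau^2\|/2\le\|\tau\|_\Gamma^2$. Also $\|(U_\tau-1)u'\|\le\|\ell_\tau\|_{L^4}\|u'\|_{L^4}\le2\|\tau\|_\Gamma\|u'\|^{1/2}$. Consequently,
\begin{equation}
\label{eq:taylor}
\|U_\tau(\phi+u')-(\phi+u'+\ii\ell_\tau\phi)\|\le\|\tau\|_\Gamma^2+2\|\tau\|_\Gamma\|u'\|^{1/2}.
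\end{equation}
If $\|\phi+u-U_\tau(\phi+u')\|\le\eta$, then $\|\phi-U_\tau\phi\|\le2\eta<a$, and Lemma~\ref{lem:geom} gives $\|\tau\|_\Gamma\le2\eta/a$. Since $\tau=0$ achieves a value at most $\eta$, the infimum defining $D$ may be restricted to this ball. The minimum of $\|u-u'-\ii\ell_\tau\phi\|$ equals $\|\Pi(u-u')\|$. Its minimizer satisfies $a\|\tau\|_\Gamma\le\|\ell_\tau\phi\|\le\eta$, so it lies in the same ball. On that ball, \eqref{eq:taylor} shows that the two objective functions differ by at most $4\eta^2/a^2+4\eta^{3/2}/a\le8\eta^{3/2}/a^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
Clearly $\Hs$ implies $\rho=0$. Conversely, suppose that $U_{\tau_j}\phi_0\to\phi_1$. Then $\|U_{\tau_j-\tau_l}\phi_0-\phi_0\|\to0$, so $(\tau_j)$ is Cauchy in $\HG$ by Lemma~\ref{lem:geom}. Its limit $\tau$ satisfies $\phi_1=U_\tau\phi_0$. By injectivity, $F_1$ is the shift of $F_0$ by $\tau$ as a law on $\HG$. Both $\HH$ and $\HH+\tau$ then have $F_1$-measure one, so they intersect and $\tau\in\HH$. Finally, $|\Delta_\phi|\le2|\phi_1-U_\tau\phi_0|$ pointwise for every $\tau$.
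\end{proof}

\subsection{Exact size and uniform power}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Subtracting the common effect from all treated curves changes neither $\Lambda_{jl}$ nor $\widehat R$. After this subtraction, the ordered data are exchangeable. They are independent and identically distributed in the sampling model, and they are a uniform random ordering of the control potential outcomes in the finite-population model.

For a fixed block size $s$, the permutations of whole blocks form a group that preserves the law of the data. Conditional on the orbit of the data under this group, the arrangement is uniform on the orbit, so $p_s$ is uniform on $(0,1)$. Each block of size $Jb$ is a union of blocks of size $b$. Hence $\widehat R$ is constant on the orbits of both groups, $s=b$ and $s=Jb$. It follows that
\[
\Prob(\widehat p\le\alpha)=\alpha\Prob(\widehat R\ge J^{-1/4})+\alpha\Prob(\widehat R<J^{-1/4})=\alpha .\qedhere
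\]
\end{proof}

For a rearrangement $v$ of $w$, let $\theta(v)$ be the sum of $v_j$ over the truly treated blocks, so that $\theta(w)=1$. The variable $\theta(w_\sigma)$ is the difference between the proportions of truly treated blocks in two random subsets of sizes $N_1$ and $N_0$. Both proportions have mean $N_1/N$. The inequality of \citet{Hoeffding1963} for sampling without replacement gives
\begin{equation}
\label{eq:theta}
\Prob_\sigma\{|\theta(w_\sigma)|>t\}\le4e^{-N_*t^2/2}.
\end{equation}
Write $x=\log\{e/(\alpha\beta)\}$, and let $e_j=A_j-\E A_j$.

\begin{lemma}
\label{lem:power}
Let $r=\max_d\|\phi_d\|^2$ and $N_*\ge L$. There is an absolute constant $K_2$ such that $\Prob(p_s>\alpha)\le\beta$ whenever
\[
\rho^2\ge K_2\big\{x/n_*+\min(s^{-1},r^{-3}s^{-5/4})\big\}.
\]
\end{lemma}

\begin{proof}
Interchanging the arms does not change $S$, so assume that $r=\|\phi_0\|^2$. Shift one arm so that $\Delta=\phi_1-\phi_0$ satisfies $\|\Delta\|\le2\rho$. Let $\Pi$ and $\omega$ correspond to $\phi_0$.

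\emph{Step 1: concentration.} Fix a rearrangement $v$ of $w$. Then $\sum_jv_j=0$, $\sum_j|v_j|=2$ and $|v_j|\le1/N_*$. Also $N_*s\ge n_*/2$. By \eqref{eq:pinelis},
\[
\Prob(\|e_j\|\ge t)\le2e^{-st^2/8},\qquad\Prob\Big(\Big\|\sum_jv_je_j\Big\|\ge t\Big)\le2e^{-n_*t^2/32}.
\]
The first bound gives $\E\exp(s\|e_j\|^2/24)\le2$ and $\E\|e_j\|^5\le Ks^{-5/2}$. For $Y=s\,\omega(\|e_j\|)/48$ we therefore have
\[
\E e^Y\le1+(\E Y^2)^{1/2}(\E e^{2Y})^{1/2}\le1+Kr^{-3}s^{-1/4}.
\]
If $Y_j$ are independent with $\E e^{Y_j}\le e^\gamma$, Jensen's inequality gives $\E\exp(N_*\sum_j|v_j|Y_j)\le e^{2N_*\gamma}$. Thus $\sum_j|v_j|Y_j\le2\gamma+y/N_*$ with probability at least $1-e^{-y}$. Take $y=\log\{16/(\alpha\beta)\}$ and apply this to $s\|e_j\|^2/24$ and to $s\,\omega(\|e_j\|)/48$. With probability at least $1-\alpha\beta/4$,
\begin{equation}
\label{eq:good}
\begin{gathered}
\Big\|\sum_jv_je_j\Big\|^2\le\frac{Kx}{n_*},\qquad
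\sum_j|v_j|\|e_j\|^2\le K\Big(\frac1s+\frac x{n_*}\Big),\\
\sum_j|v_j|\,\omega(\|e_j\|)\le K\Big(r^{-3}s^{-5/4}+\frac x{n_*}\Big).
\end{gathered}
\end{equation}
Call $v$ good if \eqref{eq:good} holds. By Markov's inequality, with probability at least $1-\beta$, $w$ is good and $w_\sigma$ is good for all but a fraction $\alpha/2$ of the permutations. By \eqref{eq:theta}, $|\theta(w_\sigma)|\le1/2$ for all but a fraction $\alpha/2$. It now suffices to prove that
\begin{equation}
\label{eq:goal}
|S(v)-\theta(v)^2\rho^2|\le\rho^2/4\qquad\text{for every good }v .
\end{equation}
Indeed, we then have $S(w)\ge3\rho^2/4>\rho^2/2\ge S(w_\sigma)$ for all but a fraction $\alpha$ of the permutations, so $p_s\le\alpha$.

\emph{Step 2: large separation.} Let $I_{jl}$ indicate that blocks $j$ and $l$ belong to different arms. The triangle inequality gives $|D(A_j,A_l)-\rho I_{jl}|\le\|e_j\|+\|e_l\|$. Hence
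\[
|\Lambda_{jl}-\rho^2I_{jl}|\le\rho^2/16+34(\|e_j\|^2+\|e_l\|^2).
\]
Since $-\frac12\sum_{j,l}v_jv_lI_{jl}=\theta(v)^2$, we obtain $|S(v)-\theta(v)^2\rho^2|\le\rho^2/8+68\sum_j|v_j|\|e_j\|^2$. Thus \eqref{eq:goal} holds if $\rho^2\ge K_1(x/n_*+1/s)$, for a suitable absolute constant $K_1$.

\emph{Step 3: small separation.} Suppose that this last inequality fails, and take $K_2\ge2K_1$. The hypothesis of the lemma then forces
\[
K_2(x/n_*+r^{-3}s^{-5/4})\le\rho^2<2K_1/s .
\]
Therefore $\omega(\rho)\le r^{-3}(2K_1/s)^{5/4}\le K\rho^2/K_2$. Apply Lemma~\ref{lem:lin} to $u_j=A_j-\phi_0$, which equals $\Delta+e_j$ in the treated arm and $e_j$ in the control arm. We have $\sum_jv_ju_j=\theta(v)\Delta+\sum_jv_je_j$ and
\[
-\frac12\sum_{j,l}v_jv_l\|\Pi(u_j-u_l)\|^2=\Big\|\Pi\sum_jv_ju_j\Big\|^2 .
\]
Since $\omega$ is increasing and $\omega(2t)\le2^{5/2}\omega(t)$, it follows that
\[
\Big|S(v)-\Big\|\theta(v)\Pi\Delta+\Pi\sum_jv_je_j\Big\|^2\Big|\le K\Big\{\omega(\rho)+\sum_j|v_j|\,\omega(\|e_j\|)\Big\}.
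\]
The same lemma, with $u=\Delta$ and $u'=0$, gives $|\rho^2-\|\Pi\Delta\|^2|\le K\omega(\rho)$. Together with \eqref{eq:good} and $|\theta(v)|\le1$, these bounds give $|S(v)-\theta(v)^2\rho^2|\le KK_2^{-1/2}\rho^2$ for good $v$. This proves \eqref{eq:goal} when $K_2$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We have $L\le18x$ and $\rho\le2$, so the claim is vacuous for $n_*<L$ when $K$ is large. Let $n_*\ge L$. Both block sizes then give $N_*\ge L$. Moreover, $Jb\ge\nu/2$ and $1/\nu\le2L/n_*\le36x/n_*$. Lemma~\ref{lem:power} therefore gives $\Prob(p_{Jb}>\alpha)\le\beta$ for $K$ large.

The lemma also gives $\Prob(p_b>\alpha)\le\beta$ in each of the following cases, where $\nu_0$ is an absolute constant chosen below.
\begin{enumerate}[label=(\roman*)]
\item If $r\ge J^{-1/4}/4$, then $r^{-3}b^{-5/4}\le KJ^2\nu^{-5/4}\le K/\nu\le Kx/n_*$.
\item If $1/b\le x/n_*$, the hypothesis of the lemma follows directly.
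\item If $\nu\le\nu_0$, then $1/b\le\nu_0/\nu\le Kx/n_*$.
\end{enumerate}
Suppose that none of these holds. For blocks of size $b$, the bound $\E\exp(\sum_jb\|e_j\|^2/24)\le2^N$ shows that
\[
N^{-1}\sum_j\|e_j\|^2\le K(1/b+x/n_*)\le K/b
\]
with probability at least $1-\beta$. On this event, $\widehat R^{1/2}\le r^{1/2}+Kb^{-1/2}<J^{-1/8}$ provided that $\nu_0$ is large, because $b\ge\nu^{7/8}/2$ and $J\le\nu^{1/8}$. The test then uses $p_{Jb}$.

In all cases $\Prob(\widehat p>\alpha)\le2\beta$. Replacing $\beta$ by $\beta/2$ changes only $K$. Consistency follows from Proposition~\ref{prop:ident}.
\end{proof}

\subsection{Local power}

\begin{lemma}
\label{lem:local}
Let Assumption~\ref{ass:local} hold, with $s\to\infty$ and $s/n\to0$. Let $\Lambda_{jl}$ be any symmetric dissimilarity between blocks that is invariant under separate shifts, with $\Lambda_{jj}=0$. Let $\psi\colon\HH\to\LL$ be bounded and measurable, with mean zero and covariance $\Sigma\ne0$ under $F$, and let $\bar\psi_j$ be its average over block $j$. Suppose that, for two independent blocks from $F$,
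\begin{equation}
\label{eq:cond}
s^2\,\E\big(\Lambda_{12}-\|\bar\psi_1-\bar\psi_2\|^2\big)^2\to0 .
\end{equation}
Then $\Prob(p_s\le\alpha)\to\Prob(\|G_\psi+\delta_\psi\|^2>c)$, where $G_\psi\sim N(0,\Sigma/(\pi_0\pi_1))$, $\delta_\psi=\int g\psi\,\dd F$, and $c$ is the $(1-\alpha)$ quantile of $\|G_\psi\|^2$. The limit exceeds $\alpha$ if $\delta_\psi\ne0$.
\end{lemma}

\begin{proof}
By invariance, take the treatment law to be $Q_n$. We first work under the null law, with both samples from $F$.

For $j\ne l$, write the Hoeffding decomposition of $R_{jl}=\Lambda_{jl}-\|\bar\psi_j-\bar\psi_l\|^2$ as $R_0+R_j+R_l+R_{jl}^\circ$. Since $\sum_jv_j=0$,
\[
S(v)-\Big\|\sum_jv_j\bar\psi_j\Big\|^2=\frac{R_0}2\sum_jv_j^2+\sum_jv_j^2R_j-\frac12\sum_{j\ne l}v_jv_lR^\circ_{jl}.
\]
The terms $R^\circ_{jl}$, $j<l$, are uncorrelated. The right side therefore has $L^2$ norm at most $3(\E R_{12}^2)^{1/2}\sum_jw_j^2$. As $(n/s)\sum_jw_j^2\to1/(\pi_0\pi_1)$, condition \eqref{eq:cond} gives
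\[
nS(v)=\|\xi(v)\|^2+o_\Prob(1),\qquad\xi(v)=\sqrt n\sum_jv_j\bar\psi_j,
\]
with the error bounded in $L^2$ uniformly in $v$.

Let $v=w_\sigma$ and $v'=w_{\sigma'}$ for independent uniform permutations. The sum $\sum_jv_jv_j'$ has mean zero and variance $(\sum_jw_j^2)^2/(N-1)$, so $(n/s)\sum_jv_jv_j'\to0$ in probability. Given $\sigma$ and $\sigma'$, the pair $(\xi(v),\xi(v'))$ is a sum of independent centered terms of norm $O(n^{-1/2})$. Its covariance blocks are $(n/s)\sum_jw_j^2\,\Sigma$ on the diagonal and $(n/s)\sum_jv_jv_j'\,\Sigma$ off it. Lindeberg's theorem gives finite-dimensional convergence to two independent copies of $G_\psi$. Tightness holds because the marginal covariances are bounded multiples of the trace-class operator $\Sigma$.

Hoeffding's criterion \citep[Theorem~15.2.3]{Lehmann2005} states that this joint convergence to independent copies implies convergence in probability of the permutation distribution function. Its limit here is the distribution function $H$ of $\|G_\psi\|^2$. Since $\Sigma\ne0$, $H$ is continuous and strictly increasing on $(0,\infty)$. Hence
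\begin{equation}
\label{eq:pexp}
p_s=1-H(\|\xi(w)\|^2)+o_\Prob(1).
\end{equation}

Under Assumption~\ref{ass:local}, the log likelihood ratio is $n^{-1/2}\sum_ig(X_{1i})-\frac12\pi_1\int g^2\dd F+o_\Prob(1)$ \citep[Lemma~25.14]{vdV1998}. The alternatives are thus contiguous, and \eqref{eq:pexp} holds under them. The covariance of the leading term with $\xi(w)$ is $\delta_\psi$. Le Cam's third lemma gives $\xi(w)\Rightarrow G_\psi+\delta_\psi$ under the alternatives, which proves the limit.

Finally, $\delta_\psi$ is orthogonal to the kernel of $\Sigma$. In an eigenbasis, $\|G_\psi+\delta_\psi\|^2=\sum_j(\lambda_j^{1/2}Z_j+\delta_j)^2$ with all $\lambda_j>0$ and independent standard normal $Z_j$. Each term is stochastically at least $\lambda_jZ_j^2$. If $\delta_j\ne0$, its distribution function is strictly smaller at every positive point. Since $\Prob(\sum_{l\ne j}\lambda_lZ_l^2<c)>0$, the limit then exceeds $\alpha$.
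\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take $\psi=\Pi(\kappa-\phi)$. If its covariance were zero, there would be distinct $y,y'\in\HH$ and elements $h,h'\in\HG$ with $\kappa(y)=(1+\ii\ell_h)\phi$ and $\kappa(y')=(1+\ii\ell_{h'})\phi$. Then
\[
e^{\ii\ell_{y-y'}}(1+\ii\ell_{h'})=1+\ii\ell_h\qquad\mu\text{-almost everywhere.}
\]
The three Gaussian variables are linear functions of a finite-dimensional standard normal vector. By continuity, the identity holds at every value of that vector. At a point where $\ell_{y-y'}=\pi$, its real part reads $-1=1$. Thus the covariance is nonzero.

Lemma~\ref{lem:lin} and \eqref{eq:pinelis} show that the expectation in \eqref{eq:cond} is $O(s^{-5/2})$. So Lemma~\ref{lem:local} applies to $p_b$, with $G_\psi=\Pi G$ and $\delta_\psi=\Pi\delta$. Under the null law, $\widehat R\to\|\phi\|^2>0$ in probability, while $J^{-1/4}\to0$. By contiguity, $\widehat p=p_b$ with probability tending to one under the alternatives.

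For the infeasible test, Lemma~\ref{lem:lin} gives $nD(\widehat\phi_1,\widehat\phi_0)^2=\|\Pi\sqrt n(\widehat\phi_1-\widehat\phi_0)\|^2+o_\Prob(1)$ under the null law. Le Cam's third lemma yields the same limit $\|\Pi(G+\delta)\|^2$ under the alternatives.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part (a) follows from Proposition~\ref{prop:ident}.

(b) This is a two-point argument. Choose $h\in\HH$ with $\|h\|_\Gamma=1$, and let $B_p$ put mass $p$ at $h$ and $1-p$ at $0$. The squared modulus of its characteristic functional is $1-2p(1-p)(1-\cos\ell_h)$. Under the null hypothesis, let both arms follow $B_{1/4}$. Under the alternative, let the smaller arm follow $B_{1/4+t}$, where $t=\frac1{10}\min\{1,(x/n_*)^{1/2}\}$. Since $\|1-\cos\ell_h\|\ge1-e^{-1/2}$, the alternative has $\sqrt T\ge t/4$.

Both Kullback--Leibler divergences between the two data laws are at most $6n_*t^2<x/16$. The divergence of a Bernoulli($p$) law from a Bernoulli($p'$) law is at least $p\log(1/p')-\log2$. Suppose that the power is at least $1-\beta$. Applying data processing to the decision of the test, in both directions, shows that one of the divergences is at least
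\[
\tfrac34\log\frac1{\min(\alpha,\beta)}-\log2\ge\tfrac14\log\frac1{\min(\alpha,\beta)}\ge\frac x{16}.
\]
This is a contradiction.

(c) We show that $g$ is the score of a shift. Since $\Pi\delta=0$, we have $\delta=\ii\ell_h\phi$ for some $h\in\HG$. Let $F_t$ and $\dot F_t$ be the shifts by $th$ of $F$ and of the signed measure $g\,\dd F$, as measures on $\HG$. The derivative of $t\mapsto U_{th}\phi$ in $\LL$ is $U_{th}\delta=\int\kappa\,\dd\dot F_t$. By injectivity,
\[
F_t-F=\int_0^t\dot F_u\,\dd u .
\]
Hence $t\mapsto F_t$ is Lipschitz in total variation. For small $t$, the laws $F_t$ and $F$ are not mutually singular, so $\HH+th$ meets $\HH$ and $h\in\HH$. Approximating $g$ in $L^1(F)$ by bounded continuous functions shows that $t\mapsto\dot F_t$ is also continuous in total variation.

The measure $\lambda=\int F_ue^{-|u|}\dd u$ dominates every $F_t$. Choose jointly measurable densities $f_t$ and $\dot f_t$ with $f_t=f_0+\int_0^t\dot f_u\,\dd u$. We have $\int_{\{f_u>0\}}\dot f_u^2/f_u\,\dd\lambda=\int g^2\dd F$ for every $u$. Differentiate $(f_u+\epsilon)^{1/2}$, apply Minkowski's inequality, and let $\epsilon\downarrow0$. This gives
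\[
\big\|(f_t^{1/2}-f_0^{1/2})/t\big\|_{L^2(\lambda)}\le\tfrac12\|g\|_{L^2(F)} .
\]
Also $(f_t-f_0)/t\to gf_0$ in $L^1(\lambda)$. The difference quotient in the display thus converges in measure to $\frac12gf_0^{1/2}$ on $\{f_0>0\}$. This limit has norm $\frac12\|g\|_{L^2(F)}$, so the convergence holds in $L^2(\lambda)$. The last step is the standard argument for differentiability in quadratic mean \citep[Lemma~7.6]{vdV1998}.

It follows that the Hellinger distance between $Q_n$ and $F_{1/\sqrt n}$ is $o(n^{-1/2})$. The total variation distance between their $n_1$-fold products therefore tends to zero. Every shift of $F_{1/\sqrt n}$ forms a null pair with $F$, which proves (c).
\end{proof}

\subsection{Difference laws}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Write $X_{di}=(1+\epsilon_{di})h/2$ with independent uniform signs $\epsilon_{di}$. Put $u_d=n_0^{-1/2}\sum_i\epsilon_{di}$ and $f=(1-\cos\ell_h)/2\ne0$. Then $\cos\ell_{X_{di}-X_{dj}}=1-f+\epsilon_{di}\epsilon_{dj}f$. Let $M_{dj}$ be the average product of $j$ distinct signs in arm $d$. Direct substitution gives
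\[
\widehat T_n=\|f\|^2(M_{14}+M_{04}-2M_{12}M_{02}),\qquad
\widehat\psi_{di}=\frac{2\sqrt{n_0}}{n_0-1}\,u_d(\epsilon_{di}-\bar\epsilon_d)f .
\]
By Newton's identities, $n_0M_{d2}=u_d^2-1+o_\Prob(1)$ and $n_0^2M_{d4}=u_d^4-6u_d^2+3+o_\Prob(1)$. With $R=u_0^2+u_1^2$, we obtain
\[
n_0^2\widehat T_n/\|f\|^2=(u_1^2-u_0^2)^2-4R+4+o_\Prob(1).
\]
Given the data, the variables $n_0^{-1/2}\sum_iW_{di}(\epsilon_{di}-\bar\epsilon_d)$, $d=0,1$, are asymptotically independent standard normal. The conditional $(1-\alpha)$ quantile of $n_0^2L_n^*/(n\|f\|^2)$ is therefore $4R(\chi^2_{1,1-\alpha}-1)+o_\Prob(1)$. Thus the test rejects whenever $R\chi^2_{1,1-\alpha}<1-o_\Prob(1)$. The result follows because $R\Rightarrow\chi^2_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Constants in this proof depend only on $\pi_*$. Put $\xi_n=\sqrt n(\widehat\phi_1^\Delta-\widehat\phi_0^\Delta)$ and $\mathfrak d(C,C')=|\tr(C-C')|+\|C-C'\|_{\mathrm{op}}$.

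\emph{Step 1: expansions.} Let $\bar\psi_d$ be the average of $\psi_d$ over arm $d$. Pointwise, $\widehat\phi_d^\Delta=|\phi_d|^2+\bar\psi_d+|\widehat\phi_d-\phi_d|^2+O(1/n)$, and $\E|\widehat\phi_d-\phi_d|^4\le Kn^{-2}$. Hence
\[
\E\big\|\xi_n-\sqrt n\,\Delta_\phi-\sqrt n(\bar\psi_1-\bar\psi_0)\big\|\le Kn^{-1/2}.
\]
Also $\|\widehat\psi_{di}-\psi_d(X_{di})\|\le K(\|\widehat\phi_d-\phi_d\|+1/n)$. Replacing $\widehat\psi_{di}$ by $\psi_d(X_{di})$ therefore changes $\widehat C_n$ by at most $Kn^{-1/2}$ in expected trace norm. What remains consists of averages of bounded independent operators, with mean $C_n$. Variance bounds for its trace and in Hilbert--Schmidt norm give
\begin{equation}
\label{eq:Chat}
\E\,\mathfrak d(\widehat C_n,C_n)\le Kn^{-1/2}.
\end{equation}

\emph{Step 2: smoothing.} Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. For $t\ge0$ and $0<\epsilon\le1$, let $f(y)=\chi\{(\|y\|-t)/\epsilon\}$. Its derivatives vanish when $\|y\|<\epsilon/2$, so its $j$th derivative is bounded by $K\epsilon^{-j}$ for $j\le3$. Its Hessian is a multiple of the identity plus a rank-one operator, each of norm at most $K\epsilon^{-2}$.

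Replace the $n$ summands of $\sqrt n(\bar\psi_1-\bar\psi_0)$, each of norm at most $Kn^{-1/2}$, one at a time by Gaussian elements with the same covariance. With Step~1, a third-order Taylor expansion gives
\begin{equation}
\label{eq:lind}
|\E f(\xi_n)-\E f(G_{C_n}+\sqrt n\,\Delta_\phi)|\le K\epsilon^{-3}n^{-1/2}.
\end{equation}
For independent $G_C$ and $G_{C'}$, the derivative in $u$ of $\E f(\sqrt u\,G_C+\sqrt{1-u}\,G_{C'})$ is $\frac12\E\tr\{(C-C')\nabla^2f\}$. The form of the Hessian yields
\begin{equation}
\label{eq:interp}
|\E f(G_C)-\E f(G_{C'})|\le K\epsilon^{-2}\,\mathfrak d(C,C').
\end{equation}

\emph{Step 3: level.} Let $\Delta_\phi=0$ and write $\varepsilon=\varepsilon_n$. If $\varepsilon\ge\alpha$, the test never rejects. Otherwise put $t_0=t_{1-\alpha+\varepsilon/2}(C_n)$ and $\widehat t=t_{1-\alpha+\varepsilon}(\widehat C_n)$, and use Step~2 with $\epsilon=\varepsilon/2$. By \eqref{eq:lind},
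\[
\Prob(\|\xi_n\|>t_0+\varepsilon/2)\le\alpha-\varepsilon/2+K\varepsilon^{-3}n^{-1/2}.
\]
If $\mathfrak d(\widehat C_n,C_n)\le\varepsilon^3/K$ with $K$ large, then \eqref{eq:interp} shows that $\|G_{C_n}\|$ exceeds $\widehat t+\varepsilon/2$ with conditional probability at most $\alpha-\varepsilon/2$. Hence $t_0\le\widehat t+\varepsilon/2$, and rejection implies $\|\xi_n\|>t_0+\varepsilon/2$. By \eqref{eq:Chat}, the condition on $\mathfrak d$ fails with probability at most $K\varepsilon^{-3}n^{-1/2}$. The size is therefore at most $\alpha-\varepsilon/2+K\varepsilon^{-3}n^{-1/2}$. This is at most $\alpha$ if $K_0^4\ge2K$.

\emph{Step 4: power.} Markov's inequality gives $t_\gamma(\widehat C_n)^2\le\tr\widehat C_n/(1-\gamma)$, and $\tr\widehat C_n\le K$. Under fixed laws with $T>0$, $\|\xi_n\|\to\infty$ in probability, which proves (b). In (c), \eqref{eq:lind} gives $\|\xi_n\|\Rightarrow\|G_C+\delta_\phi\|$, and \eqref{eq:Chat} gives $\mathfrak d(\widehat C_n,C)\to0$ in probability. If $C\ne0$, the distribution function of $\|G_C\|$ is continuous and strictly increasing on $(0,\infty)$. By \eqref{eq:interp}, the critical value then converges to $t_{1-\alpha}(C)$. If $C=0$, it converges to zero. Both conclusions follow.
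\end{proof}

\subsection{The centered and modulus tests}

\begin{proof}[Proof of Proposition~\ref{prop:variants}]
Both summaries are shift invariant, so exactness follows as in Theorem~\ref{thm:main}(a). Constants below may depend on the laws and on $\Gamma$.

\emph{Centered summary.} Let $q(y)=(1+\|y\|_\HH^2)^{1/2}$. Its first three derivatives are bounded, and $\nabla^2q(y)=q(y)^{-1}I-q(y)^{-3}y\otimes y\succeq q(y)^{-3}I$. For any law $F$, the function $c\mapsto\int\{q(y-c)-q(y)\}F(\dd y)$ is finite, continuous, strictly convex and coercive. It thus has a unique minimizer. Shift $F$ so that this minimizer is zero. Then $\int\nabla q\,\dd F=0$, and $M=\int\nabla^2q\,\dd F\succeq\lambda I$ for some $\lambda>0$.

For one block, let $\bar m$ and $\bar M$ be the averages of $\nabla q$ and $\nabla^2q$, let $e=A-\phi$, and put $\zeta=\|\bar m\|_\HH+\|\bar M-M\|_{\mathrm{op}}+\|e\|$. Treating the scalar and rank-one parts of $\nabla^2q$ separately, \eqref{eq:pinelis} gives $\E\zeta^5\le Ks^{-5/2}$. If $\zeta$ is below a small constant, the averaged block objective is $\lambda/2$-strongly convex on a fixed ball about zero. Its minimizer then satisfies $\|\widehat c\|_\HH\le2\zeta/\lambda$, and the first-order condition gives $\widehat c=M^{-1}\bar m+O(\zeta^2)$. By \eqref{eq:taylor},
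\[
\|V-\phi-\bar\psi\|\le K\zeta^{3/2},\qquad\text{where }\psi(y)=\kappa(y)-\phi-\ii\ell_{M^{-1}\nabla q(y)}\,\phi .
\]
For larger $\zeta$ this bound holds because all terms are bounded. Since $\|\bar\psi\|\le K\zeta$, the expectation in \eqref{eq:cond} is $O(s^{-5/2})$. Moreover, $\Pi\psi=\Pi(\kappa-\phi)$. Hence $\psi$ has nonzero covariance, and $\delta_\psi\ne0$ whenever $\Pi\delta\ne0$. Lemma~\ref{lem:local} gives the local claim in (a).

\emph{Modulus summary.} Here $V=|\phi|^2+\bar\psi+|e|^2$ with $\psi=2\Rea\{\overline\phi(\kappa-\phi)\}$. Since $\E\||e|^2\|^4\le\int\E|e|^8\dd\mu=O(s^{-4})$, the expectation in \eqref{eq:cond} is $O(s^{-3})$. Under Assumption~\ref{ass:local}, $C_n\to\Sigma/(\pi_0\pi_1)$ in trace norm and $\sqrt n\,\Delta_\phi\to\delta_\psi$. The limit in Lemma~\ref{lem:local} is therefore the local power of the FLS test.

\emph{Consistency.} Under fixed laws, these expansions show that the summaries in arm $d$ converge in mean to a limit $V^{(d)}$. We have $\|V^{(1)}-V^{(0)}\|\ge\rho$ for the centered test and $\|V^{(1)}-V^{(0)}\|=\sqrt T$ for the modulus test. Also
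\[
\E\Big\|\sum_jv_jV_j-\theta(v)(V^{(1)}-V^{(0)})\Big\|\to0
\]
uniformly in $v$. Thus $S(w)$ has a positive limit in probability, while $S(w_\sigma)\to0$ in probability by \eqref{eq:theta}. It follows that $p_s\to0$ in probability.
\end{proof}

\end{document}
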